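\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\medskip\noindent {\bf Proof}}{\hfill$\bullet$\par\bigskip}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\AEXP}{\mathrm{AEXP(poly)}}
\newcommand{\PiE}{\mathrm{coNEXP}^{\mathrm{NP}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\code}{\mathrm{code}}

\title{On the Containment Problem for Integer Expressions\\ with Star and Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

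\begin{abstract}
Containment of $1$-dimensional linear sets is known to be
$\Pi_2^p$-complete. We study the same problem for arbitrarily nested
expressions with union, intersection, complement, addition and Kleene
star. In dimension~$1$, these are the generalized regular expressions
over one letter, whose equivalence problem was shown to be elementary
in 1974. A single star can square the number of states of an automaton.
We prove that, nevertheless, every expression of size $n$ has a
deterministic automaton with at most $9^n+1$ states, and that containment
and equivalence are $\PSPACE$-complete. In dimension~$2$, both problems
are complete for alternating exponential time with polynomially many
alternations. Both classifications hold for unary and for binary
encoding. As a by-product, equivalence of integer circuits with union,
addition and multiplication is $\PiE$-complete.
\end{abstract}

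\section{Introduction}

An instance of a containment problem consists of the descriptions of two
sets, and we have to decide whether every element of the first set lies
in the second. For semilinear sets, the difficulty of this task depends
on the operations that may occur in a description.

The study of this dependence goes back to Stockmeyer and
Meyer~\cite{SM1973}. For sets of numbers built from binary constants by
union and addition, containment is $\Pi_2^p$-complete, and it becomes
$\PSPACE$-complete when complement is admitted. The remaining basic
operation is the Kleene star, which maps a set to the monoid that it
generates. A linear set is a translate of the star of a finite set.
Containment is $\Pi_2^p$-complete for finite unions of linear
sets~\cite{H1982}, for single linear sets~\cite{CHH2018} and, as Simon
showed, even for single linear sets of dimension~$1$~\cite{S2018}. The
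closely related Frobenius problem is
$\Sigma_2^p$-complete~\cite{M2016,R2026}.

In the results on linear sets, the star is applied only to explicitly
listed finite sets. We ask what happens if all operations can be nested
freely. In dimension~$1$, this is the containment problem for generalized
regular expressions over a one-letter alphabet. Over two letters that
problem is not elementary~\cite{S1974}, whereas Rangel~\cite{R1974} proved
it to be elementary over one letter. To our knowledge, its exact
complexity has remained undetermined. The obstacle is the Frobenius
number. The largest gap of $\{a,a+1\}^*$ is $a^2-a-1$, and the star can
indeed square the size of a unary automaton~\cite{YZS1994}. Composing the
optimal bounds for the individual operations therefore yields only a
doubly exponential automaton, and an algorithm in exponential space.

Our main results are the following:
\begin{enumerate}
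\item
Every $1$-dimensional expression of size $n$ is equivalent to a
deterministic automaton with at most $9^n+1$ states. This is optimal up to
the base of the exponential.
\item
In dimension~$1$, containment is $\PSPACE$-complete. The upper bound
allows binary constants and the squaring operation of~\cite{SM1973}. The
lower bound needs neither of them, and it does not need complement.
\item
In dimension~$2$, containment is complete in $\AEXP$, the class of problems
solvable in alternating exponential time with polynomially many
alternations. Again the encoding of numbers does not matter.
\end{enumerate}
The first result rests on a one-sided form of periodicity. Every star has
this property, and its parameters grow much more slowly than those of
periodicity itself. On the way to the third result, we also classify two
problems for circuits, that is, for expressions with shared subexpressions:
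\begin{itemize}
\item
Containment for $1$-dimensional circuits is $\AEXP$-complete. Thus the
first two results really depend on the tree shape of an expression.
\item
Equivalence is $\PiE$-complete for $(\cup,+,\times)$-circuits and for
$(\cup,\cap,+,\times)$-circuits. For these problems, Gla{\ss}er et
al.~\cite{GHRTW2010} gave the upper bound $\PiE$ and the lower bounds
$\PSPACE$ and $\mathrm{NEXP}$, respectively.
\end{itemize}

Section~\ref{sec:facts} fixes the terminology and collects our tools.
Section~\ref{sec:main} contains the three main results with their proofs.
The lower bounds for circuits are proved separately in
Section~\ref{sec:circuits}. Section~\ref{sec:open} lists two questions that
we do not answer.

\section{Definitions, Notations and Facts} \label{sec:facts}

We write $\nats=\{1,2,\ldots\}$, $\nats_0=\nats\cup\{0\}$ and
$[r]=\{1,\ldots,r\}$. Hardness refers to polynomial-time many-one
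reductions, and ``exponential'' means $2^{n^{O(1)}}$. We use that
$\PSPACE$ equals alternating polynomial time~\cite{CKS1981}, and that
$\PiE$ equals alternating exponential time with one universal phase
followed by one existential phase.

\subsection{Quantified Boolean Formulas}

Deciding the truth of $Q_1x_1\ldots Q_mx_m:\varphi(x_1,\ldots,x_m)$, where
$Q_i\in\{\exists,\forall\}$ and $\varphi$ is in conjunctive normal form, is
$\PSPACE$-complete~\cite{SM1973}. We also need quantification over
functions.

\begin{definition}
Let $I_1,\ldots,I_k\seq[r]$. Let $\cF_i$ be the set of functions
$\{0,1\}^r\to\{0,1\}$ that depend only on the arguments with an index
in $I_i$. An {\em alternating dependency formula} is a statement
\begin{equation} \label{eq:adqbf}
Q_1 f_1\in\cF_1\ \ldots\ Q_k f_k\in\cF_k\ \ \forall x\in\{0,1\}^r:\
\varphi(x,f_1(x),\ldots,f_k(x)) \enspace ,
\end{equation}
given by the quantifiers $Q_i$, the sets $I_i$ and a Boolean formula
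$\varphi$.
\end{definition}

\begin{theorem}[\cite{HKLV2016}] \label{th:adqbf}
Deciding the truth of~(\ref{eq:adqbf}) is $\AEXP$-complete. It is
$\PiE$-complete for the formulas in which $Q_1\ldots Q_k$ has the form
$\forall\ldots\forall\,\exists\ldots\exists$.
\end{theorem}

\subsection{Integer Expressions and Circuits}

For $X,Y\seq\nats_0^d$, let $X+Y=\{x+y: x\in X, y\in Y\}$ and
$\ol{X}=\nats_0^d\sm X$. Let $X^*$ be the set of all finite sums of
elements of $X$, including the empty sum $0$. For a number $c$, let
$c\cdot X=\{cx: x\in X\}$.

\begin{definition}
Every vector $c\in\nats_0^d$ is a {\em $d$-dimensional expression}, called
an {\em atom}. If $E$ and $F$ are such expressions, then so are
\[
E\cup F,\quad E\cap F,\quad E+F,\quad \ol{E},\quad E^*,\quad E^2 \enspace .
\]
The set $L(E)\seq\nats_0^d$ is defined by $L(c)=\{c\}$, by
$L(E^2)=L(E)+L(E)$, and by the corresponding set operations in the other
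cases. The {\em size} of $E$ is the number of its operation symbols plus
the number of binary digits in its atoms. The encoding is {\em unary} if
all atoms belong to $\{0,1\}^d$ and squaring does not occur.
\end{definition}

If the number $x$ is identified with the word $a^x$, then addition becomes
concatenation. The $1$-dimensional expressions in unary encoding are then
the generalized regular expressions over the alphabet $\{a\}$.

A {\em circuit} is defined like a $1$-dimensional expression, except that
its underlying graph may be any directed acyclic graph with a designated
output gate. If we speak of a $(\cup,+,\times)$-circuit or a
$(\cup,\cap,+,\times)$-circuit, then only the listed operations are
allowed, and a $\times$-gate forms all products of an element of its first
and an element of its second operand.

\subsection{Linear Sets}

A {\em linear set} has the form $c+V^*$ with $c\in\nats_0^d$ and a finite
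set $V\subset\nats_0^d$. We need two classical facts about stars. The first
one is Schur's bound on the Frobenius number, weakened and scaled by the
greatest common divisor.

\begin{lemma}[\cite{B1942}] \label{lem:schur}
Let $V\subset\nats$ be finite and non-empty, and let $g=\gcd(V)$. Then
$V^*$ contains every multiple of $g$ that is at least $\max(V)^2/g$.
\end{lemma}

The second fact is a simple version of a bound of Eisenbrand and
Shmonin~\cite{ES2006}.

\begin{lemma} \label{lem:support}
Let $X\seq\nats_0^d$, and let $x\in X^*$ have entries below $2^\ell$. Then
$x$ is a non-negative integer combination of at most $d\ell$ elements
of~$X$.
\end{lemma}

\begin{proof}
Order the finitely many non-zero elements $y\le x$ of $X$, and represent
$x$ with the lexicographically largest coefficient vector. Suppose that two
different subsets of its support have the same sum. After deleting their
common elements, we can trade either subset for the other, and one of the
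two trades increases the coefficient vector. Hence all subset sums of the
support are different. They are all at most $x$, so there are at most
$2^{d\ell}$ of them.
\end{proof}

\subsection{Containment Problems}

The {\em containment problem} asks whether $L(E)\seq L(F)$, and the {\em
equivalence problem} asks whether $L(E)=L(F)$. Containment is the same as
equivalence of $E\cup F$ and $F$, and equivalence amounts to two
containments. All our complexity results therefore apply to both problems.
Moreover, $L(E)\seq L(F)$ holds iff $L(E\cap\ol{F})$ is empty. By the next
lemma, upper bounds reduce to the question how large the smallest element
of a non-empty set can be.

\begin{lemma} \label{lem:evaluation}
Fix $d$. Given an expression $E$ of size $n$ and a vector $x$ with entries
below $2^\ell$, an alternating Turing machine can decide whether
$x\in L(E)$ in time polynomial in $n+\ell$ and with $O(n)$ alternations.
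\end{lemma}

\begin{proof}
The machine descends from the root of $E$ to an atom. At a union it picks
an operand existentially, and at an intersection universally. At a
complement it exchanges existential with universal states and acceptance
with rejection. At a sum or a square it guesses a decomposition $x=y+z$ and
picks universally the summand to be verified. At a star it guesses a
representation as in Lemma~\ref{lem:support}, checks the arithmetic, and
picks universally one of the elements used. The current vector never
increases.
\end{proof}

Our lower bound in dimension~$2$ will start from the first part of the
following theorem, which we prove in Section~\ref{sec:circuits}.

\begin{theorem} \label{th:circuits}
The containment problem for circuits is $\AEXP$-hard. For
$(\cup,+,\times)$-circuits and for $(\cup,\cap,+,\times)$-circuits, it is
$\PiE$-complete.
\end{theorem}

\subsection{Monotone and Periodic Sets}

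\begin{definition}
Let $t\ge p\ge1$ be integers. A set $X\seq\nats_0$ is
\begin{itemize}
\item
{\em $(t,p)$-increasing} if $x\in X$ implies $x+p\in X$ for all $x\ge t$,
\item
{\em $(t,p)$-decreasing} if $x+p\in X$ implies $x\in X$ for all $x\ge t$.
\end{itemize}
It is {\em $(t,p)$-monotone} if it has at least one of these properties,
and {\em $(t,p)$-periodic} if it has both.
\end{definition}

The inequality $t\ge p$ is part of the definition. Each of the four
properties persists if $p$ is replaced by a multiple $p'$ and $t$ by any
$t'\ge\max\{t,p'\}$. A $(t,p)$-periodic set, viewed as a unary language, is
accepted by a deterministic automaton with $t+p$ states.

\section{Main Results} \label{sec:main}

We start in dimension~$1$. The first lemma deals with all operations other
than the star.

\begin{lemma} \label{lem:boolean}
The complement of a $(t,p)$-increasing set is $(t,p)$-decreasing, and vice
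versa. If $X$ and $Y$ are both $(t,p)$-increasing, then $X\cup Y$,
$X\cap Y$ and $X+Y$ are $(3t,p)$-increasing. The same holds with
``decreasing'', and hence with ``periodic'', in place of ``increasing''.
\end{lemma}

\begin{proof}
Only the sum needs an argument. Let $z\ge3t$. In the increasing case,
suppose that $z=x+y$ with $x\in X$ and $y\in Y$. One summand is at least
$t$, and we may add $p$ to it. In the decreasing case, suppose that
$z+p=x+y$. One summand is at least $(3t+p)/2\ge t+p$, and we may subtract
$p$ from it.
\end{proof}

The next lemma isolates the quadratic behavior of the star. If we measure a
$(T,P)$-periodic set by the product $TP$, then squaring occurs only for
finite sets. Furthermore, the quantity that gets squared is the threshold
of monotonicity, and this quantity itself is at most doubled by a star.

\begin{lemma} \label{lem:star}
Let $X\seq\nats_0$.
\begin{enumerate}
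\item
If $X$ is $(t,p)$-monotone, then $X^*$ is $(2t,q)$-increasing for some
$q\le2t$.
\item
If $X$ is finite and $(t,p)$-monotone, then $X^*$ is $(T',P')$-periodic
with $T'P'\le9t^2$.
\item
If $X$ is infinite and $(T,P)$-periodic, then $X^*$ is $(T',P')$-periodic
with $T'P'\le2TP$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\seq\{0\}$, then $X^*=\{0\}$ is $(1,1)$-periodic and we are done.
Otherwise, let $m$ be the least positive element of $X$ and let
$g=\gcd(X)$. Note that $X^*\seq g\cdot\nats_0$.
\begin{description}
\item[Part 1:]
The set $X^*$ is closed under adding $m$. If $m\le2t$, we take $q=m$.
Suppose that $m>2t$. Then $X$ is not $(t,p)$-decreasing, because
$m-p\ge t$ would be a smaller positive element. So $X$ is
$(t,p)$-increasing. Every positive element of $X^*$ is a sum with a summand
from $X$ that is at least $m\ge t$, and we may add $p$ to this summand.
Thus we can take $q=p$.
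\item[Part 2:]
A finite $(t,p)$-increasing set has no element $x\ge t$. Hence $X$ is
$(t,p)$-decreasing in any case. Let $V=X\cap[3t]$. Consider an element
$x>3t$ of $X$. Subtracting $p$ repeatedly, we find $y\equiv x\pmod p$ with
$t\le y<t+p$ and $y,y+p\in X$. Both numbers belong to $V$. Therefore
$\gcd(V)$ divides $y$ and $p$, and so it divides $x$. This shows that $V$
is non-empty and that $\gcd(V)=g$. By Lemma~\ref{lem:schur}, $X^*$ is
$(T',P')$-periodic for $T'=\max(V)^2/g$ and $P'=g$. We have
$T'P'=\max(V)^2\le9t^2$.
\item[Part 3:]
Since $X$ is infinite, it contains $x_0+P\cdot\nats_0$ for some
$x_0<T+P\le2T$. In particular, $g$ divides $P$. Let $k=P/g$. The residues
of the elements of $X$ modulo $P$ generate the group $g\ints/P\ints$ of
order $k$. Every element of this group is a sum of at most $k-1$ of these
residues, because the partial sums of a shortest representation are
distinct. Moreover, each of these residues is attained by an element of $X$
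below $2T$.

Let now $z\ge2Tk$ be a multiple of $g$. By the above, there is $y\in X^*$
with $y\le2T(k-1)$ and $y\equiv z-x_0\pmod P$. Then $z-y\ge2T>x_0$, so that
$z-y\in x_0+P\cdot\nats_0\seq X$ and $z\in X^*$. Thus $X^*$ is
$(2Tk,g)$-periodic, and $2Tk\cdot g=2TP$.
\end{description}
This proves all three parts.
\end{proof}

\noindent
We can now bound the automaton of an arbitrary expression.

\begin{theorem} \label{th:periodic}
If $E$ is a $1$-dimensional expression of size $n$, then $L(E)$ is
$(T,P)$-periodic for some $T,P$ with $TP\le9^n$. In particular, $L(E)$ is
accepted by a deterministic automaton with at most $9^n+1$ states.
\end{theorem}

\begin{proof}
The second assertion follows from $T+P\le TP+1$. For the first one, we
prove two claims by a simultaneous induction on $n$.
\begin{description}
\item[Claim 1:] $L(E)$ is $(t,p)$-monotone for some $p\le t\le3^n$.
\item[Claim 2:] $L(E)$ is $(T,P)$-periodic for some $P\le T$ with
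$TP\le9^n$.
\end{description}
An atom $c$ of size $n$ represents a $(c+1,1)$-periodic set, and
$c+1\le2^n$. For $E=\ol{F}$ and $E=F^2$, both claims follow from
Lemma~\ref{lem:boolean}.

Let $E=F^*$. Claim~1 follows from Part~1 of Lemma~\ref{lem:star}. If $L(F)$
is infinite, then Claim~2 follows from Part~3. If $L(F)$ is finite, we
combine Claim~1 for $F$ with Part~2 and obtain
$TP\le9\cdot(3^{n-1})^2=9^n$.

Finally, let $E$ be the union, the intersection or the sum of $E_1$ and
$E_2$. Let $n_1,n_2$ be their sizes, so that $n=n_1+n_2+1$. By symmetry we
may assume that $n_2\le n_1$. Denote the parameters given by the induction
hypothesis by $t_i,p_i,T_i,P_i$. Both operands are
$(T_1T_2,P_1P_2)$-periodic. By Lemma~\ref{lem:boolean}, Claim~2 holds with
\[
TP = 3\,(T_1P_1)(T_2P_2) \le 3\cdot9^{n-1} \enspace .
\]
For Claim~1, we use the monotonicity of the larger operand and the
periodicity of the smaller one. Since $P_2\le T_2$ and $n_2\le n_1$, we have
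\[
P_2\le\sqrt{T_2P_2}\le3^{n_2}\ \mbox{ and }\
T_2\le9^{n_2}\le3^{n_1+n_2}=3^{n-1} \enspace .
\]
Set $p=p_1P_2$. Then none of $p,t_1,T_2$ exceeds $3^{n-1}$. Hence $L(E_1)$
is $(3^{n-1},p)$-monotone, while $L(E_2)$ is $(3^{n-1},p)$-periodic and
therefore monotone in the same direction as $L(E_1)$. By
Lemma~\ref{lem:boolean}, $L(E)$ is $(3^n,p)$-monotone.
\end{proof}

With binary atoms, exponential growth is clearly unavoidable. The following
example shows that it is unavoidable in unary encoding as well.

\begin{example}
Suppose that $L(E)=\{a\}$ for an odd number $a\ge5$. The expression
$F=(E+(0\cup(1+1)))^*$ represents the union of the blocks
$\{ka,ka+2,\ldots,ka+2k\}$ for $k\ge0$. Two consecutive numbers occur in
this set for the first time where block $(a-1)/2$ ends and block $(a+1)/2$
begins. Hence
\[
G=\left(\ol{\ol{F}+(0\cup1)}\cap\ol{0}\right)+1^*
\]
represents all numbers from $a(a+1)/2$ onwards, and $G\cap\ol{G+1}$
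represents $\{a(a+1)/2\}$. We add $1$ if this number is even. The new
expression contains $E$ twice and represents an odd number larger than
$a^2/2$. Starting from $a=5$, we obtain after $j$ rounds an expression of
size $O(2^j)$ for a single number that exceeds $2^{2^j}$. Even a
nondeterministic automaton needs that many states.
\end{example}

\begin{theorem} \label{th:dim1}
The containment problem for $1$-dimensional expressions is
$\PSPACE$-complete. It is $\PSPACE$-hard already for expressions in unary
encoding that use only $\cup$, $\cap$, $+$ and the star.
\end{theorem}

\begin{proof}
Let $n$ be the size of $E\cap\ol{F}$. By Theorem~\ref{th:periodic}, this
expression represents the empty set iff it rejects all $x\le9^n$. By
Lemma~\ref{lem:evaluation}, this can be checked in alternating polynomial
time.

For the lower bound, let $Q_1x_1\ldots Q_mx_m:\varphi$ be given, with
$\varphi$ in conjunctive normal form. In Stage~1 we reduce its truth to a
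membership question with binary atoms. In Stage~2 we remove these atoms
by Chinese remaindering, a device that goes back to~\cite{SM1973}.

\medskip\noindent{\em Stage 1.}
Let $r_m=3^m$ and $s_m=1$. For $j=m,\ldots,1$, set
\[
(r_{j-1},s_{j-1})=\left\{\begin{array}{ll}
(r_j+s_j3^{j-1},\ s_j) & \mbox{if $Q_j=\exists$} \\
(2r_j+s_j3^{j-1},\ 2s_j) & \mbox{if $Q_j=\forall$}
\end{array}\right. \enspace .
\]
These numbers have $O(m)$ bits, and $r_j\ge s_j3^m$ for all $j$. Encode a
partial assignment $\alpha\in\{0,1\}^j$ by
\[
\code_j(\alpha)=r_j+s_j\sum_{i=1}^{j}\alpha_i3^{i-1} \enspace .
\]
The set $C_j$ of all these numbers is represented by
$r_j+\sum_{i=1}^{j}(0\cup s_j3^{i-1})$. Replacing one of the unions by one of
its operands, we get the codes of the assignments that satisfy a given
literal. Unions and intersections then yield the set $X_m\seq C_m$ of the
codes of all satisfying assignments of $\varphi$. Define
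\[
X_{j-1}=\left\{\begin{array}{ll}
C_{j-1}\cap(X_j+\{0,s_j3^{j-1}\}) & \mbox{if $Q_j=\exists$} \\
C_{j-1}\cap X_j^* & \mbox{if $Q_j=\forall$}
\end{array}\right. \enspace .
\]
Since $X_j$ is used only once, $X_0$ has an expression $E$ of polynomial
size. Let $\alpha\in\{0,1\}^{j-1}$.
\begin{description}
\item[Case 1:] $Q_j=\exists$. \\
We have $\code_{j-1}(\alpha)=\code_j(\alpha1)=\code_j(\alpha0)+s_j3^{j-1}$.
Hence this number lies in $X_{j-1}$ iff at least one of $\code_j(\alpha0)$
and $\code_j(\alpha1)$ lies in $X_j$.
\item[Case 2:] $Q_j=\forall$. \\
We have
\[
\code_{j-1}(\alpha)=2r_j+s_j\left(3^{j-1}+
\sum_{i<j}2\alpha_i3^{i-1}\right) \enspace .
\]
This number lies in the interval $[2r_j,3r_j)$, whereas $C_j$ lies in
$[r_j,2r_j)$. A representation in $X_j^*$ must therefore have exactly two
summands, say $\code_j(\beta)$ and $\code_j(\gamma)$. Comparing ternary
digits, we see that their sum has the required value iff
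$\{\beta,\gamma\}=\{\alpha0,\alpha1\}$. Hence $\code_{j-1}(\alpha)$ lies in
$X_{j-1}$ iff both $\code_j(\alpha0)$ and $\code_j(\alpha1)$ lie in $X_j$.
\end{description}
By induction, the given formula is true iff $r_0\in L(E)$.

\medskip\noindent{\em Stage 2.}
No atom of $E$ exceeds $r_0$. Let $M>r_0$ be the product of the first
$O(m)$ primes. For $c<M$, the expression
\[
\hat c=\bigcap_{q\mid M,\ q\ \mathrm{prime}}\left((c\bmod q)+q^*\right)
\]
represents $c+M\cdot\nats_0$. It has polynomial size when its numbers are
written as sums of ones. Let $\hat E$ arise from $E$ by replacing every
atom $c$ by $\hat c$. For each of our operations, the elements of the result
below $M$ depend only on the elements of the operands below $M$. Hence
$L(\hat E)$ and $L(E)$ agree below $M$, and
\[
r_0\in L(E)\ \Leftrightarrow\ r_0\in L(\hat E)\ \Leftrightarrow\
L(\hat r_0)\seq L(\hat E+\hat 0) \enspace .
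\]
This is the desired reduction.
\end{proof}

\noindent
Intersection can be expressed by union and complement. We therefore obtain:

\begin{corollary}
Over a one-letter alphabet, equivalence of regular expressions is
$\PSPACE$-complete if intersection or complement (or both) are admitted,
with or without squaring.
\end{corollary}

We turn to dimension~$2$. The upper bound exploits that a cone in the plane
has at most two extreme rays, so that an operation can create only few new
directions.

\begin{lemma} \label{lem:plane}
If $E$ is a $2$-dimensional expression of size $n$ and $L(E)$ is non-empty,
then $L(E)$ contains a vector whose entries have $2^{O(n\log n)}$ bits.
\end{lemma}

\begin{proof}
Let $k,N\ge2$. We say that $X\seq\nats_0^2$ has {\em type $(k,N)$} if there
is a set $V$ of at most $k$ non-zero vectors such that $X$ is a finite union
of linear sets $c+W^*$ with $W\seq V$, and such that all entries of the
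vectors $c$ and of the vectors in $V$ are at most $N$.
\begin{description}
\item[Claim:]
Let $W\seq\{0,\ldots,N\}^2$. Then $W^*=B+U^*$ for a linearly independent set
$U\seq W$ and a set $B$ with entries at most $N^7$.
\item[Proof of the Claim:]
Choose a linearly independent $U\seq W$ that generates the same real cone as
$W$. By Cramer's rule, every $w\in W$ has a multiple $\delta_ww\in U^*$ with
$1\le\delta_w\le N^2$. Let $B$ consist of all sums $\sum_w a_ww$ with
integers $0\le a_w<\delta_w$. Their entries are at most
$(N+1)^2N^3\le N^7$.
\end{description}
The union and the sum of sets of types $(k,N)$ and $(k',N')$ have type
$(k+k',N+N')$. If $X$ has type $(k,N)$, then $X+X$ has type $(k,2N)$. We
show next that $X^*$ and $\ol{X}$ have type $(k+2,N^{O(k^2)})$.

For the star, write $X=\bigcup_{i\in I}(c_i+W_i^*)$ without repetitions, so
that $|I|\le(N+1)^22^k$. Let $C=\{c_i: i\in I\}$. Sorting the sums in $X^*$
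by the set $J$ of components that they use, we get
\[
X^*=C^*+\bigcup_{J\seq I}\Big(\sum_{i\in J}c_i+
\big(\bigcup_{i\in J}W_i\big)^*\Big) \enspace .
\]
It remains to apply the claim to $C$, which adds at most two vectors
to~$V$.

For the complement, add the two unit vectors to $V$. Let $M=N^{O(k^2)}$ be
the product of all non-zero numbers $|\det(u,v)|$ with $u,v\in V$. By the
claim, $X$ is a union of sets $b+U^*$, where $U\seq V$ is linearly
independent and the entries of $b$ are at most $N^8$. By Cramer's rule,
membership of $x$ in $b+U^*$ is determined by $x$ modulo $M$ and by the
signs of $\det(u,x-b)$ for $u\in V$. (For $|U|<2$, this uses the unit
vectors.) Since $|\det(u,b)|\le N^9$, the set $\ol{X}$ is a finite union of
non-empty cells of the form
\[
\{x\in\nats_0^2:\ x\equiv a \bmod M,\ \det(u,x)\in J_u
\mbox{ for all }u\in V\} \enspace ,
\]
where each $J_u$ is a single integer in $[-N^9,N^9]$ or one of the
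intervals $(-\infty,-N^9-1]$ and $[N^9+1,\infty)$. The linear conditions of
a cell define a polyhedron in the non-negative quadrant. Its vertices have
entries $N^{O(1)}$. Its recession cone is generated by a set $U\seq V$ with
$|U|\le2$, because all bounding lines are parallel to vectors of $V$. Thus
each point of the cell equals $y+\sum_{u\in U}\lambda_uu$, where $y$ is a
convex combination of vertices and $\lambda_u\ge0$. Subtracting
$\sum_u\lfloor\lambda_u/M\rfloor Mu$ gives a point of the same cell with
entries $N^{O(k^2)}$. Conversely, the cell is closed under adding $Mu$ for
$u\in U$. So the set $M\cdot V$ witnesses the asserted type of $\ol{X}$.

Intersections are handled by De Morgan's law. During the evaluation of $E$,
we thus have $k=O(n)$, and every operation multiplies $\log N$ by at most
$O(n^2)$. In the end, $\log N=2^{O(n\log n)}$. A non-empty set of type
$(k,N)$ contains one of its vectors $c$.
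\end{proof}

\begin{theorem} \label{th:dim2}
The containment problem for $2$-dimensional expressions is
$\AEXP$-complete. It is $\AEXP$-hard already in unary encoding.
\end{theorem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:plane}
and~\ref{lem:evaluation}. By Theorem~\ref{th:circuits}, it now suffices to
reduce containment for circuits to containment for $2$-dimensional
expressions. The idea is to store the values of all gates in the rows of a
single subset of the plane. Stage~1 normalizes the circuit, Stage~2 shows
how to update the rows, and Stage~3 assembles the expression.

\medskip\noindent{\em Stage 1.}
Containment amounts to emptiness of a single circuit. For all gates, we can
determine bottom-up whether their value contains $0$. If the output does,
the answer is known. Otherwise we discard $0$ from all values. The positive
part of $X+Y$ is the sum of the positive parts, together with the positive
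part of $X$ if $0\in Y$ and that of $Y$ if $0\in X$. We generate binary atoms
by repeated addition, and we express intersections and the empty set by
union and complement. This leaves a circuit, with $n$ gates say, that
computes subsets of $\nats$ from the input $\{1\}$ by the operations
$X\cup Y$, $X+Y$, $X^+=X^*\sm\{0\}$ and $\nats\sm X$.

\medskip\noindent{\em Stage 2.}
Let $R=2n$, $H=15R^3$ and $e_i=3Ri^2+i$ for $0\le i\le R$. The sum $e_i+e_j$
determines $i+j$ and $i^2+j^2$, and therefore $\{i,j\}$. As $e_0=0$, this
implies
\begin{equation} \label{eq:sidon}
e_i+e_j\ne e_l\ \mbox{ for all }i,j,l\in[R] \enspace .
\end{equation}
For $i\in[R]$ let $h_i=H-e_i$, so that $2H/3<h_i<H$. We call the second
coordinate of a point its {\em height}. For $\sigma\in\nats_0$, let
$\iota_\sigma(x,y)=(x,y+\sigma x)$. The {\em table of slope $\sigma$} of a
list $X_1,\ldots,X_k\seq\nats$ is the set
\[
\iota_\sigma\big(\{(x,h_i): i\in[k], x\in X_i\}\big) \enspace .
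\]
\begin{description}
\item[Claim:]
Let $\Gamma$ be this table, where $k<R$ and $\sigma\le3HR$. Each of the
following tables can be expressed by a single occurrence of $\Gamma$ and
$n^{O(1)}$ further symbols in unary encoding:
\begin{enumerate}
\item[(a)]
the table of slope $\sigma$ of $\nats\sm X_1,\ldots,\nats\sm X_k$,
\item[(b)]
the table of slope $\sigma+3H$ of $X_1,\ldots,X_k,Y$, where $Y$ is any of
the sets $X_i\cup X_j$, $X_i+X_j$ and $X_i^+$.
\end{enumerate}
\end{description}
The map $\iota_\sigma$ is additive and injective. It therefore commutes with
union, intersection, difference, sum and star. So it suffices to treat
$\sigma=0$ and then to apply $\iota_\sigma$ to all new atoms. These atoms
will be polynomially bounded and can be written as sums of unit vectors.
We use the auxiliary sets
\[
S=\{(x,h_i): x\in\nats, i\in[k]\},\quad
\Lambda=\{(x,3Hx): x\in\nats\},\quad
V_\rho=(0,3H-\rho)+(0,H)^*
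\]
for $\rho<2H$. They all have short expressions without complement. The
table in~(a) is $S\cap\ol{\Gamma}$. For~(b), we first construct
\[
\Delta_Y=\Gamma\cup\{(y,3Hy): y\in Y\} \enspace .
\]
Observe that adding a vector from $V_\rho$ increases the height by more than
$H$, so the result is never in $S$. It can be in $\Lambda$ only if the
original height is congruent to $\rho$ modulo $H$. On the other hand, every
point $(x,\rho)$ with $x\ge1$ can be moved to $(x,3Hx)$ in this way.
\begin{description}
\item[Case 1:] $Y=X_i\cup X_j$. \\
By the observation,
$\Delta_Y=(\Gamma+(\{0\}\cup V_{h_i}\cup V_{h_j}))\cap(S\cup\Lambda)$.
\item[Case 2:] $Y=X_i+X_j$. \\
Let $\rho=h_i+h_j$. Sums of two points of $\Gamma$ have height above $H$, and
sums of more points have height above $2H$. Since $\rho$ determines
$\{i,j\}$, we get
\[
Z:=\Gamma^*\cap(S\cup\{(x,\rho): x\in\nats\})
=\Gamma\cup\{(y,\rho): y\in Y\} \enspace .
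\]
By~(\ref{eq:sidon}), no $h_l$ is congruent to $\rho$ modulo $H$. Hence
$\Delta_Y=(Z+(\{0\}\cup V_\rho))\cap(S\cup\Lambda)$.
\item[Case 3:] $Y=X_i^+$. \\
Case~1 with $j=i$ provides $Z=\Delta_{X_i}$. A sum of two or more points of
$Z$ is too high to lie in $S$. All points $(x,y)\in Z$ satisfy $y\le3Hx$,
with equality only on $\Lambda$. So a sum lies on $\Lambda$ only if all its
summands do. Hence $\Delta_Y=Z^*\cap(S\cup\Lambda)$.
\end{description}
In each case, the table in~(b) equals
\[
\big(\Delta_Y+\{(0,0),(0,h_{k+1})\}+(0,H)^*\big)\ \cap\
\{(x,3Hx+h_l): x\in\nats, l\in[k+1]\} \enspace .
\]
To see this, compare heights modulo $H$. A point of $\Gamma$ that is not
shifted by $h_{k+1}$ reaches exactly its own row of the new table. If it is
shifted, it reaches no row, by~(\ref{eq:sidon}). A point on $\Lambda$ reaches
row $k+1$ if it is shifted, and no row otherwise. This proves the claim.

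\medskip\noindent{\em Stage 3.}
We process the gates in topological order. We maintain an expression for
the table of a list that contains the values of all processed gates and is
closed under complement in $\nats$. Initially the list consists of $\{1\}$
and $\nats\sm\{1\}$. A complement gate requires no action. For any other
gate, with value $Y$, we append $Y$ by~(b) and then complement all rows
by~(a). The old rows are merely permuted, and the new row now holds
$\nats\sm Y$. Since the operands of the gate are still present, we can append
$Y$ once more. This restores the invariant.

At most $R$ rows are created, and the slope never exceeds $3HR$. Every step
uses the previous expression once, so the total size is polynomial. Finally
we intersect the table with the row of the output gate. The resulting set is
contained in $\{(0,0)\}$ iff the circuit computes the empty set.
\end{proof}

\noindent
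The reduction also transfers the upper bound from the plane to circuits:

\begin{corollary}
The containment problem for circuits is $\AEXP$-complete.
\end{corollary}

\section{Proof of Theorem~\ref{th:circuits}} \label{sec:circuits}

We begin with the upper bound for $(\cup,\cap,+,\times)$-circuits, which is
known~\cite{GHRTW2010}. All numbers in such a circuit have at most
exponentially many bits. Membership of a number can be certified by
unfolding the circuit into a tree and labeling the relevant nodes with
numbers. Containment says that, for every number with a certificate for the
first circuit, there is a certificate for the second one. This statement is
in $\PiE$.

For the lower bounds, we start from a formula of the form~(\ref{eq:adqbf}).
We may assume that $\varphi$ is a conjunction of $s\ge1$ clauses with at most
three literals each. Indeed, the usual auxiliary variables can be
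introduced as innermost existential functions that depend on all of $x$.
This keeps the formula within the relevant case of
Theorem~\ref{th:adqbf}. Let $m=r+k$. For a bit vector $v$, let
$\val(v)=\sum_iv_i2^{i-1}$.

\medskip\noindent{\em Stage 1: one assignment.}
We use the standard encoding of clauses by digits. Let $u_j=2^m8^{j-1}$ for
$j\in[s]$. For $i\in[m]$ and $\varepsilon\in\{0,1\}$, let
$a_{i,\varepsilon}$ be $\varepsilon2^{i-1}$ plus the sum of all $u_j$ such that
clause $j$ is satisfied by giving the $i$-th variable the value
$\varepsilon$. Set
\[
D=\sum_{i=1}^{m}\{a_{i,0},a_{i,1}\}+\sum_{j=1}^{s}\{0,u_j,2u_j\},\qquad
h=3\sum_{j=1}^{s}u_j,\qquad b=2^m8^s \enspace .
\]
In a representation of $h+\val(v)$ as an element of $D$, the lowest $m$ bits
force the choices $a_{i,v_i}$. The coefficient of $u_j$ is at most $5$, so
there are no carries. It can be made equal to $3$ iff $v$ satisfies clause
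$j$. Thus, for all $v\in\{0,1\}^m$,
\begin{equation} \label{eq:digit}
h+\val(v)\in D\ \Leftrightarrow\ \varphi(v) \enspace .
\end{equation}
All elements of $D$ and all numbers $h+\val(v)$ are at most $b-2$.

\medskip\noindent{\em Stage 2: all assignments at once.}
Encode a function $g:\{0,1\}^j\to\{0,\ldots,b-2\}$ by the number
$\langle g\rangle=\sum_xg(x)\,b^{\val(x)}$. Let $B_j=b^{2^{j-1}}$. If $g_0$ and
$g_1$ are the restrictions of $g$ to $x_j=0$ and $x_j=1$, then
$\langle g\rangle=\langle g_0\rangle+B_j\langle g_1\rangle$, and both
$\langle g_0\rangle$ and $\langle g_1\rangle$ are at most $B_j-2$.

Starting from a set $Z_0\seq\{0,\ldots,b-2\}$, we form sets $Z_1,\ldots,Z_r$
of codes of functions with $1,\ldots,r$ arguments. In step $j$ we apply one
of three rules:
\[
\begin{array}{lll}
\mbox{(F)} & Z_j=Z_{j-1}+B_j\cdot Z_{j-1} &
  \mbox{($g_0$ and $g_1$ are chosen independently),} \\
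\mbox{(E)} & Z_j=(B_j+1)\cdot Z_{j-1} & \mbox{($g_0=g_1$),} \\
\mbox{(Z)} & Z_j=B_j\cdot Z_{j-1} & \mbox{($g_0=0$).}
\end{array}
\]
\begin{description}
\item[Claim:]
The set $Z_r$ can be computed from $Z_0$ with $O(r)$ further gates, both in a
circuit and in a $(\cup,+,\times)$-circuit.
\item[Proof of the Claim:]
With $\times$-gates this is clear, since $B_{j+1}=B_j^2$. Without them, we
use that, for $c\ge1$ and $Z\seq\{0,\ldots,c-1\}$,
\begin{equation} \label{eq:scaling}
(c+1)\cdot Z\ =\ \{c+1\}^*\ \cap\ (Z+\{c\}^*)\ \cap\
\ol{\big(\{c\}^*\cap\{c+1\}^*\cap\ol{\{0\}}\big)+\{1\}^*} \enspace .
\end{equation}
Indeed, the third set on the right consists of the numbers below $c(c+1)$.
Its intersection with the first set consists of the numbers $(c+1)y$ with
$0\le y<c$. Such a number equals $y+cy$, and it lies in the second set iff
$y\in Z$.

Given $\{B_j-1\}$, we get $\{B_j\}$ by one addition.
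Equation~(\ref{eq:scaling}) with $c=B_j-1$ or $c=B_j$ then realizes each of
the three rules. It also yields $\{B_{j+1}-1\}=(B_j+1)\cdot\{B_j-1\}$. The
first set $\{B_1-1\}=\{b-1\}$ is an atom.
\end{description}
Consequently, the following sets have circuits of polynomial size, of either
kind:
\begin{enumerate}
\item
The set $W$ of all $\langle g\rangle$ with $g:\{0,1\}^r\to D$. Start from $D$
and always apply~(F).
\item
The sets $A_i=\{2^{r+i-1}\langle f\rangle: f\in\cF_i\}$ for $i\in[k]$. Start
from $\{0,2^{r+i-1}\}$, and apply (F) if $j\in I_i$ and (E) otherwise.
\item
The sets $\{c_i\}$ for $0\le i\le k$, where $c_i$ is the code of the function
\[
x\ \mapsto\ h+\val(x)+\sum_{l=i+1}^{k}2^{r+l-1} \enspace .
\]
This function is the sum of a constant and of the functions $2^{j-1}x_j$. For
the constant we always apply~(E). For $2^{j-1}x_j$ we start from $\{2^{j-1}\}$
and apply (Z) in step $j$ and (E) in all other steps.
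\end{enumerate}

\medskip\noindent{\em Stage 3: the quantifiers.}
For $f_1\in\cF_1,\ldots,f_i\in\cF_i$, let
\[
\code(f_1,\ldots,f_i)=c_i+\sum_{l=1}^{i}2^{r+l-1}\langle f_l\rangle \enspace .
\]
In base $b$, the digit of $\code(f_1,\ldots,f_k)$ at position $\val(x)$ is
$h+\val(x,f_1(x),\ldots,f_k(x))$. By~(\ref{eq:digit}),
\begin{equation} \label{eq:matrix}
\code(f_1,\ldots,f_k)\in W\ \Leftrightarrow\
\forall x:\varphi(x,f_1(x),\ldots,f_k(x)) \enspace .
\end{equation}
Furthermore,
$\code(f_1,\ldots,f_{i-1})=\code(f_1,\ldots,f_i)+2^{r+i-1}\langle1-f_i\rangle$,
and $f\mapsto1-f$ permutes $\cF_i$. Hence every $X\seq\nats_0$ satisfies
\begin{equation} \label{eq:exists}
\code(f_1,\ldots,f_{i-1})\in X+A_i\ \Leftrightarrow\
\exists f_i\in\cF_i:\code(f_1,\ldots,f_i)\in X \enspace .
\end{equation}
Set $X_k=W$. Let $X_{i-1}=X_i+A_i$ if $Q_i=\exists$, and let
$X_{i-1}=\ol{\ol{X_i}+A_i}$ if $Q_i=\forall$. By~(\ref{eq:matrix})
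and~(\ref{eq:exists}), formula~(\ref{eq:adqbf}) is true iff
$\{c_0\}\seq X_0$. This proves $\AEXP$-hardness for circuits.

Suppose finally that $Q_1,\ldots,Q_i$ are universal and
$Q_{i+1},\ldots,Q_k$ are existential. The same two equivalences show
that~(\ref{eq:adqbf}) is true iff
\[
\{c_i\}+A_1+\cdots+A_i\ \seq\ W+A_{i+1}+\cdots+A_k \enspace .
\]
Both sides are computed by $(\cup,+,\times)$-circuits. This proves
$\PiE$-hardness and completes the proof of Theorem~\ref{th:circuits}.

\section{Open Problems} \label{sec:open}

We have not determined the complexity in dimension $3$ or higher. There a
cone can have arbitrarily many extreme rays, and the proof of
Lemma~\ref{lem:plane} breaks down. In dimension~$1$, we made no attempt to
optimize the constant $9$ in Theorem~\ref{th:periodic}. It would be
interesting to know the best base of the exponential for generalized regular
expressions over one letter.

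\begin{thebibliography}{99}

\bibitem{B1942}
A.~Brauer.
On a problem of partitions.
{\em American Journal of Mathematics}, 64:299--312, 1942.

\bibitem{CKS1981}
A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer.
Alternation.
{\em Journal of the ACM}, 28:114--133, 1981.

\bibitem{CHH2018}
D.~Chistikov, C.~Haase and S.~Halfon.
Context-free commutative grammars with integer counters and resets.
{\em Theoretical Computer Science}, 735:147--161, 2018.

\bibitem{ES2006}
F.~Eisenbrand and G.~Shmonin.
Carath\'eodory bounds for integer cones.
{\em Operations Research Letters}, 34:564--568, 2006.

\bibitem{GHRTW2010}
C.~Gla{\ss}er, K.~Herr, C.~Reitwie{\ss}ner, S.~Travers and M.~Waldherr.
Equivalence problems for circuits over sets of natural numbers.
{\em Theory of Computing Systems}, 46:80--103, 2010.

\bibitem{HKLV2016}
M.~Hannula, J.~Kontinen, M.~L\"uck and J.~Virtema.
On quantified propositional logics and the exponential time hierarchy.
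In {\em Proceedings of GandALF}, 2016. arXiv:1609.04097.

\bibitem{H1982}
D.~T. Huynh.
The complexity of semilinear sets.
{\em Elektronische Informationsverarbeitung und Kybernetik}, 18:291--338, 1982.

\bibitem{M2016}
S.~Matsubara.
The computational complexity of the Frobenius problem.
arXiv:1602.05657, 2016.

\bibitem{R1974}
J.~L. Rangel.
The equivalence problem for regular expressions over one letter is elementary.
In {\em Proceedings of the 15th Annual Symposium on Switching and Automata
Theory}, 1974.

\bibitem{R2026}
T.~Rothvoss.
A note on the $\Sigma_2^P$-completeness of the Frobenius number.
arXiv:2608.30036, 2026.

\bibitem{S2018}
H.~U. Simon.
On the containment problem for linear sets.
In {\em Proceedings of STACS}, 2018.

\bibitem{S1974}
L.~J. Stockmeyer.
{\em The Complexity of Decision Problems in Automata Theory and Logic}.
PhD thesis, MIT, 1974.

\bibitem{SM1973}
L.~J. Stockmeyer and A.~R. Meyer.
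Word problems requiring exponential time.
In {\em Proceedings of the 5th Annual ACM Symposium on Theory of Computing},
pages 1--9, 1973.

\bibitem{YZS1994}
S.~Yu, Q.~Zhuang and K.~Salomaa.
The state complexities of some basic operations on regular languages.
{\em Theoretical Computer Science}, 125:315--328, 1994.

\end{thebibliography}

\end{document}
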